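\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{fact}[subsection]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cT}{\mathscr{T}}
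\newcommand{\bK}{\mathbf{K}}
\newcommand{\bO}{\mathbf{\Omega}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Difference Galois theory and Frobenius reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the irreducible components of the algebraic varieties obtained from a difference variety by replacing the difference operator with a high power of Frobenius. If the function field has no transformally algebraic elements beyond the base field, we show that it has finitely many \emph{separable closures} up to isomorphism, and that almost all reductions of a suitable dense open subset have exactly one component for each closure. This gives an irreducibility criterion asked for by Hils, Hrushovski, Ye and Zou.

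The proof regards a difference variety as the path space of a \emph{mixing} algebraic correspondence, and bounds the weights in the cohomology of its closed paths. We deduce a Bertini--Noether theorem for arbitrary systems of difference equations, a Lang--Weil estimate with exact main term in finite difference fields, and a description of the Galois orbits in Frobenius reductions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Frobenius reductions}

A \emph{difference field} is a field with an endomorphism $\sigma$. Basic examples are the fields
$$
\bar k_q=(\bar\F_p,\ a\mapsto a^q),
$$
where $q$ is a power of a prime $p$. In $\bar k_q$, a system of polynomial equations in $x,\sigma(x),\sigma^2(x),\ldots$ becomes a system of ordinary equations in $x,x^q,x^{q^2},\ldots$. The resulting algebraic set is a \emph{Frobenius reduction} of the system. Hermitian curves, Lang torsors and Deligne--Lusztig varieties arise in this way.

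Let $K$ be an algebraically closed difference field of any characteristic, with $\sigma$ bijective. Let $V$ be an irreducible difference variety over $K$, with function field $L$. A homomorphism $\eta:D\to\bar k_q$ from a difference ring $D\subseteq K$ containing the coefficients of $V$ gives a reduction
$$
V_\eta.
$$
A statement holds for \emph{almost all} $\eta$ if, for some finitely $\sigma$-generated $D$, it holds for all large $q$ and all $\eta:D\to\bar k_q$.

Our aim is to find the irreducible components of $V_\eta$. For algebraic varieties, the Bertini--Noether theorem says that absolute irreducibility survives almost all specialisations. That theorem concerns varieties of bounded degree, whereas the degree of $V_\eta$ grows with $q$.

\subsection{In search of an irreducibility criterion}

There are two visible obstacles to the irreducibility of $V_\eta$.
\begin{enumerate}
\item An element of $L\setminus K$ may be \emph{transformally algebraic}, i.e., satisfy a nontrivial difference equation over $K$. It then takes finitely many values on $V_\eta$, and these separate components. We call $V$ \emph{transformally regular} if there is no such element.
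\item The equation $y^2=t\,\sigma(t)$ defines a transformally regular variety, but $y^2-t^{q+1}$ factors for every odd $q$.
\end{enumerate}

Finite reductions are governed by Hrushovski's twisted Lang--Weil estimate \cite{Hr}, for which geometric proofs are given in \cite{Va}, \cite{Sh} and \cite{SV}. In positive dimension, the closest earlier work is that of Hils, Hrushovski, Ye and Zou \cite{HHYZ}. They show that, away from a smaller difference subvariety, the reductions are empty or equidimensional of the expected dimension. They also count points over finite fields up to a factor polynomial in $q$. They point out both obstacles above, and ask for a geometric or model-theoretic condition that makes almost all reductions irreducible \cite[Question 1.2]{HHYZ}. They also leave open whether a difference polynomial can factor for non-uniform reasons at infinitely many primes.

\subsection{Separable closures and components}

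Following Toma\v si\'c and Wibmer \cite{TW}, a \emph{separable closure} of the difference field $L$ is a separable closure $\bar L$ of the underlying field together with an extension $\bar\sigma$ of $\sigma$. It need not be unique. Their difference Galois group is $\Gal(\bar L/L)$, with the endomorphism determined by $g\bar\sigma=\bar\sigma g^\sigma$. The other extensions of $\sigma$ are the maps $\bar\sigma g$, so the isomorphism classes of closures are the twisted conjugacy classes
$$
g\sim \gamma^\sigma g\gamma^{-1}
$$
in this group.

This explains example (2). If $s^2=t$, then $y=\pm s\,\bar\sigma(s)$, and the sign depends on the closure but not on $s$. The two signs correspond to the two factors of $y^2-t^{q+1}$. Our main theorem says that all reducibility of a transformally regular variety is, generically, of this kind. We write $V^f$ for the open subset of $V$ where $f\neq0$.

\begin{theorem*}[\ref{main}]
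Let $V$ be transformally regular of transformal dimension $r$. Then $L$ has a finite number $h$ of separable closures up to isomorphism. There is a nonempty open subset $V^f$, which may be taken arbitrarily small, such that for almost all $\eta$ the reduction $V^f_\eta$ is a disjoint union of $h$ irreducible varieties of dimension $r$, one for each closure.
\end{theorem*}

The hypothesis is also necessary, and we obtain the following answer to the question above. As in \cite{HHYZ}, a proper difference subvariety is discarded.

\begin{theorem*}[\ref{criterion}]
Some nonempty open subset $V^f$ has almost all its reductions irreducible if and only if $V$ is transformally regular and $L$ has a unique separable closure up to isomorphism.
\end{theorem*}

\subsection{Applications}

(1) For an \emph{arbitrary} finite system of difference equations with parameters, all components of all reductions with $q$ large are described by finitely many formulas in the language of difference rings. Having exactly $N$ components of maximal dimension is a first-order condition on the parameters, uniformly in $q$ (\ref{uniform}). In particular, for $P\in\Z\{x\}$, whether $P(x,x^p,\ldots)$ has exactly $N$ distinct irreducible factors over $\bar\F_p$ is decided, for all large $p$, by the Frobenius class of $p$ in a fixed number field (\ref{frobenian}). In this sense, non-uniform factorisation does not occur.

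(2) For transformally regular $V$, the count of \cite{HHYZ} in a finite difference field $(\F_Q,a\mapsto a^q)$ acquires an exact main term (\ref{lang-weil}):
$$
\bigl|\,\#V^f_\eta(\F_Q)-hQ^r\,\bigr|\leq q^cQ^{r-1/2}.
$$

(3) Galois orbits over $\bar k_q(t)$ are as large as difference algebra permits (\ref{galois}). For instance, a density condition on $A$ makes the monodromy group of the Lang torsor $y^{(q)}=A(t)y$ a subgroup of bounded index in the corresponding finite group of Lie type (\ref{lang-torsor}).

\subsection{The link with symbolic dynamics}

In \cite{TW}, finitely presented \'etale difference algebras are identified with path spaces of finite graphs. We use the path space of an algebraic correspondence $C\subseteq X\times X^\sigma$. Transformal regularity implies that the two ends of a long generic path are independent, which is an algebraic form of mixing.

We compare $C$ with a finite cover $W$ of $X\times X^\sigma$ whose reductions are easy to describe. The difference between the normalised point counts over $\F_{q^M}$ is a trace on the cohomology of the closed paths of length $M$. The Betti numbers involved are at most $B^M$, with $B$ independent of $q$, while mixing saves one unit of weight in each block of fixed length. For large $q$ the saving dominates, and letting $M\to\infty$ counts the components.

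Passing to closed paths is the Weil restriction device of Faltings, used in \cite{Wa} and \cite{RW}. Lemma \ref{product-type} is a geometric form of an argument familiar from the independence theorem in \cite{CH} and from the algebraic regularity lemma \cite{Ta}. The classes of \ref{classes} are the twisted Frobenius substitutions of \cite{To}. The new ingredients are the comparison with $W$ and the weight estimate.

\subsection{Layout of the paper}

Section \ref{s:prelim} translates difference varieties into correspondences, with the field-theoretic proofs deferred to Appendix \ref{appendix}. Section \ref{s:mixing} constructs $W$ and compares the path spaces. Section \ref{s:weights} proves the estimate, and Section \ref{s:components} deduces the results above.

\section{Difference varieties and correspondences}\label{s:prelim}

We keep the field $K$ of the introduction. An algebraic variety is integral, $X^\sigma$ is the conjugate of $X$ by $\sigma$, and $\pi_0$ is the set of connected components.

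\subsection{Specialisations}

We use two standard results.

\begin{fact}[{\cite[Ch.~3, Theorem V]{Co}}]\label{ritt}
In a difference polynomial ring in finitely many variables over $\Z$ or over a difference field, every perfect ideal is finitely generated as a perfect ideal.
\end{fact}

\begin{fact}[\cite{Hr}]\label{hrushovski}
A sentence holds in all existentially closed difference fields if and only if it holds in $\bar k_q$ for all large $q$. Hence, by \ref{ritt}, every finitely $\sigma$-generated difference subring of a difference field maps to $\bar k_q$ for infinitely many $q$.
\end{fact}

An irreducible difference variety $V$ over $K$ is given by a reflexive prime difference ideal $\p\subseteq K\{x\}$, where $x$ is a finite tuple. We choose a finite system generating $\p$ as a perfect ideal, and use it to define $V_\eta$. Membership in a perfect ideal is witnessed by finitely many identities, so two choices give the same $V_\eta$ for almost all $\eta$.

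For an algebraic variety $X$ with a model over $D$, we write $X^\eta$ for its specialisation. Then $(X^\sigma)^\eta=(X^\eta)^{(q)}$, and we denote the relative Frobenius by
$$
F:X^\eta\to (X^\sigma)^\eta.
$$
Properties of finitely many schemes and morphisms that spread out in the sense of \cite[\S\S8--9]{EGA} hold for almost all $\eta$. These include smoothness, flatness, being a finite universal homeomorphism, and conditions on the dimension and geometric irreducibility of fibres. Note that $\eta(D)$ is a finite field.

\subsection{Correspondences}

The following notion allows for inseparability.

\begin{definition}
A morphism is \emph{almost smooth} if it is a composite of smooth morphisms and finite universal homeomorphisms.
\end{definition}

\begin{remark}\label{almost-smooth}
Almost smooth morphisms are open, and are stable under composition and base change. A scheme that is almost smooth over a field is geometrically unibranch, so its connected components are irreducible. By the topological invariance of the \'etale site, smooth base change and Poincar\'e duality hold for almost smooth morphisms.

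A dominant morphism of varieties is almost smooth on a dense open subset of the source. To see this, factor the extension of function fields into a purely transcendental, a finite separable and a purely inseparable one.
\end{remark}

\begin{definition}
A \emph{correspondence} $(X,C)$ consists of a smooth affine $K$-variety $X$ and a smooth affine locally closed subvariety $C\subseteq X\times X^\sigma$ whose two projections are almost smooth. We write
$$
d=\dim X,\qquad d+r=\dim C.
$$
\emph{Shrinking} means passing to nonempty principal open subsets of $X$ and $C$. We put $X_i=X^{\sigma^i}$ and $C_i=C^{\sigma^{i-1}}\subseteq X_{i-1}\times X_i$. The space of \emph{paths of length $n$} is
$$
C_{[n]}=C_1\times_{X_1}C_2\times_{X_2}\cdots\times_{X_{n-1}}C_n.
$$
The correspondence is \emph{mixing} if, for some $n\geq1$, every component of $C_{[n]}$ dominates $X_0\times X_n$. Its reduction is
$$
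\Fix_\eta(C)=\{x\in X^\eta:\ (x,Fx)\in C^\eta\}.
$$
\end{definition}

Every component of $C_{[n]}$ dominates each $C_i$. Shrinking therefore replaces $C_{[n]}$ by a dense open subset, and preserves mixing.

\begin{proposition}\label{presentation}
Let $V$ be an irreducible difference variety with ideal $\p$, function field $L$ and transformal dimension $r$, and let $f_1\notin\p$. There are a correspondence $(X,C)$ and a tuple $b$ of $\sigma$-generators of $L/K$ with the following properties, which persist under shrinking.
\begin{enumerate}
\item Each $C_{[n]}$ is irreducible of dimension $d+nr$, with generic point $(b,\sigma b,\ldots,\sigma^nb)$.
\item For some multiple $f\notin\p$ of $f_1$, we have $V^f_\eta\simeq\Fix_\eta(C)$ for almost all $\eta$.
\item If $V$ is transformally regular, then $(X,C)$ is mixing.
\end{enumerate}
\end{proposition}

\subsection{Classes}\label{classes}

A \emph{level} of $(X,C)$ is a finite Galois extension of $K(X)$. We refer to it by its Galois group $G$. After shrinking, it is given by a connected \'etale $G$-cover $\tX\to X$, and $G$ also acts on $\tX^\sigma$. Let
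$$
\tC=C\times_{X\times X^\sigma}(\tX\times\tX^\sigma),\qquad S=\pi_0(\tC),\qquad H_G=S/G.
$$
Here $G\times G$ acts transitively on $S$, and the quotient is by the diagonal. The component indexed by $s\in S$ is denoted $\tC_s$.

Let $x$ be a point of $X$ in a separably closed difference field, with $(x,\sigma x)\in C$. If $\tilde x\in\tX$ lifts $x$, then $(\tilde x,\sigma\tilde x)$ lies in some $\tC_s$. The image of $s$ in $H_G$ does not depend on the lift, and we call it the \emph{class} of $x$. The same definition applies to the points of $\Fix_\eta(C)$, for almost all $\eta$.

\begin{proposition}\label{closures}
In the situation of \ref{presentation}, attach to a separable closure of $L$ the class of $b$ computed in it. At each level $G$, every element of $H_G$ arises in this way. Two closures with the same class at every level are isomorphic over $L$.
\end{proposition}

\section{Mixing correspondences}\label{s:mixing}

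In this section $(X,C)$ is a mixing correspondence, $n$ is as in the definition of mixing, and
$$
m=2n,\qquad e=d-r.
$$

\subsection{The product model}\label{model}

Given a level $G$, we define
$$
W=(\tX\times\tX^\sigma\times S)/(G\times G).
$$
This is a connected finite \'etale cover of $X\times X^\sigma$. The equivariant map $\tC\to\tX\times\tX^\sigma\times S$ descends to an immersion
$$
\iota:C\to W
$$
of codimension $e$ over $X\times X^\sigma$. We record three consequences of the definition.
\begin{enumerate}
\item[(W1)] For the cover of $X\times X^\sigma$ associated with a finite $G\times G$-set $I$, the pullbacks to $C$ and to $W$ have the same set of components, namely $(S\times I)/(G\times G)$.
\item[(W2)] The scheme $W\times_{X^\sigma}\tX^\sigma$ is the product of $(\tX\times S)/G$ and $\tX^\sigma$.
\item[(W3)] Let $\Fix_\eta(W)$ be the pullback of $W^\eta$ to the graph of $F$. Since $F$ is $G$-equivariant on $\tX^\eta$, we have $\Fix_\eta(W)=(\tX^\eta\times S)/G$ for the diagonal action. For almost all $\eta$, this is a disjoint union of $d$-dimensional varieties indexed by $H_G$, and $\iota$ sends each point of $\Fix_\eta(C)$ to the component indexed by its class.
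\end{enumerate}

\subsection{Words}

We write $W_i$ and $\tX_i$ for the conjugates lying over $X_{i-1}\times X_i$ and $X_i$, and we denote fibre products over the $X_i$ by a dot. A word $u$ of length $l$ in the letters $C$ and $W$ defines a path space $Z_u$. For example,
$$
Z_{CWC}=C_1\cdot W_2\cdot C_3.
$$
If $|u|$ is the number of letters $W$ in $u$, then $Z_u$ has pure dimension $d+lr+|u|e$. It is almost smooth over each $X_i$ and over each of its factors. We use the same notation for a subword starting at a later position.

A cover of a dense open subset of $X_i$ \emph{splits} an almost smooth morphism $Y\to X_i$ if, after base change to it, every component of $Y$ has geometrically irreducible generic fibre.

\begin{lemma}\label{one-letter}
Let $Y\to X_{i-1}$ and $Y'\to X_i$ be almost smooth. The map
$$
\pi_0(Y\cdot C_i\cdot Y')\to\pi_0(Y\cdot W_i\cdot Y')
$$
is surjective. It is bijective if $\tX_{i-1}$ splits $Y$ and $\tX_i$ splits $Y'$.
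\end{lemma}

\begin{proof}
Both schemes are unibranch and have open projections to $Y$ and $Y'$, so we may replace $Y$ and $Y'$ by dense open subsets. We may then assume that they map, with geometrically irreducible fibres, onto finite \'etale covers $T$ and $T'$ of open subsets of $X_{i-1}$ and $X_i$. Replacing $Y,Y'$ by $T,T'$ changes neither set of components.

Now $T\cdot W_i\cdot T'$ is a finite \'etale cover of an open subset of $W_i$ that meets $C_i$. Each of its components surjects onto this subset, which proves surjectivity. Under the splitting hypothesis, $T\times T'$ is associated with a $G\times G$-set, and (W1) gives bijectivity.
\end{proof}

\begin{lemma}\label{product-type}
Let $u$ be a word of length $m$. Every component of $Z_u$ dominates $X_0\times X_m$. Moreover, there are varieties $X_0'$ and $X_m'$, \'etale over $X_0$ and $X_m$, such that every component of $X_0'\cdot Z_u\cdot X_m'$ has geometrically irreducible generic fibre over $X_0'\times X_m'$.
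\end{lemma}

\begin{proof}
For a word $v$ of length $n$, every component of $Z_v$ dominates $X_0\times X_n$. If $v=C^n$, this is mixing. If $v=v'Wv''$, it holds because $Z_v$ is \'etale over $Z_{v'}\times Z_{v''}$.

Write $u=u'u''$, with both halves of length $n$. The geometric generic fibre of $Z_u\to X_n$ is the product of those of $Z_{u'}$ and $Z_{u''}$, whose components dominate $X_0$ and $X_m$ respectively. Hence every component of $Z_u$ dominates $X_0\times X_n\times X_m$.

Let $E_0$ and $E_m$ be separable closures of $K(X_0)$ and $K(X_m)$, and let $E$ be the fraction field of $E_0\otimes_KE_m$. It suffices to show that the geometric components of the generic fibre of $Z_u\to X_0\times X_m$ are defined over $E$.

A dense open subset of the fibre of $Z_{u'}$ over $E_0$ maps, with geometrically irreducible fibres, onto a finite \'etale cover $T'$ of an open subset of $(X_n)_{E_0}$. In the same way, $Z_{u''}$ gives a cover $T''$ over $E_m$. The components in question all dominate $X_n$, so they correspond to the geometric components of
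$$
T=T'_E\times_{(X_n)_E}T''_E.
$$
This is a finite \'etale cover of a dense open subset of $(X_n)_E$, and that subset contains a point $t\in X_n(K)$. The fibres of $T'$ and $T''$ over $t$ are split, as $E_0$ and $E_m$ are separably closed. So the fibre of $T$ over $t$ consists of $E$-rational points. Each geometric component of $T$ contains one of them, and is therefore defined over $E$.
\end{proof}

\begin{proposition}[Comparison of path spaces]\label{comparison}
For every sufficiently large level $G$, we can shrink $(X,C)$ and find a variety $U'$, \'etale over $X_0\times X_m$ with image $U$, such that the following hold. We write $Z_u'=Z_u\times_{X_0\times X_m}U'$.
\begin{enumerate}
\item For each word $u$ of length $m$, every connected component of $Z'_u$ is flat and surjective over $U'$, with geometrically irreducible fibres.
\item For each word $v$ of length $m-1$, the map $\pi_0(Z'_{Cv})\to\pi_0(Z'_{Wv})$ is bijective.
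\item For each word $u$ of length $2m$ and each geometric point $x$ of $X_0$, the paths in $Z_u$ with $x_0=x$ and $(x_m,x_{2m})\notin U^{\sigma^m}$ form a set of dimension less than $2mr+|u|e$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of level.} Take $X_0'$ and $X_m'$ from \ref{product-type} for the word $C^m$. Let $G$ be large enough that $\tX_0$ splits $X_0'$ and that $\tX_i$ splits
$$
Y_i'=C_{i+1}\cdots C_m\cdot X_m'\qquad(1\leq i\leq m).
$$
This is possible because $\sigma$ is bijective on $K$. The scheme $Y_i=X_0'\cdot W_1\cdots W_{i-1}$ is split by $\tX_{i-1}$, by the choice of $G$ if $i=1$ and by (W2) if $i>1$. Applying \ref{one-letter} to $Y_i$ and $Y_i'$ for $i=1,\ldots,m$, we obtain a bijection
\begin{equation}\label{eq:ends}
\pi_0(X_0'\cdot Z_{C^m}\cdot X_m')\xrightarrow{\ \sim\ }\pi_0(X_0'\cdot Z_{W^m}\cdot X_m').
\end{equation}

\emph{Shrinking.} The flat locus of $C_{[m]}\to X_0\times X_m$ is dense in $C_{[m]}$. The fibres of $C_{[m]}\to X_0$ have pure dimension $mr$, so for $x$ in a dense open subset of $X_0$ the flat locus is dense in the fibre over $x$. Every component of such a fibre dominates $X_m$. We shrink $X$ into this open subset. The new fibres are open in the old ones, so the following now holds.
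\begin{itemize}
\item[$(*)$] For \emph{every} $x$ in $X_0$, every component of the fibre of $C_{[m]}$ over $x$ dominates $X_m$.
\end{itemize}

\emph{Proof of (1) and (2).} Choose $X_0''$ and $X_m''$, \'etale over $X_0'$ and $X_m'$, that satisfy \ref{product-type} for all words of length $m$. A small enough dense open subset $U'\subseteq X_0''\times X_m''$ satisfies (1), and
$$
\pi_0(Z_u')=\pi_0(X_0''\cdot Z_u\cdot X_m'').
$$
By the choice of $X'_0$ and $X'_m$, the set $\pi_0(Z'_{C^m})$ maps bijectively to the left side of \eqref{eq:ends}. Hence $\pi_0(Z'_{C^m})\to\pi_0(Z'_{W^m})$ is injective.

The step $Cv\to Wv$ occurs in a chain of one-letter changes leading from $C^m$ to $W^m$. Every map in this chain is surjective on $\pi_0$ by \ref{one-letter}, and their composite is injective. So they are all bijective.

\emph{Proof of (3).} Write $u=u'u''$, with both halves of length $m$. Every component of the fibre $Z_{u'}(x)$ over $x$ dominates $X_m$. This is $(*)$ if $u'=C^m$. If $u'=v'Wv''$, it holds because $Z_{u'}(x)$ is \'etale over $Z_{v'}(x)\times Z_{v''}$.

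It follows that every component of $Z_u(x)=Z_{u'}(x)\cdot Z_{u''}$ dominates a component of $Z_{u''}$, and hence dominates $X_m\times X_{2m}$ by \ref{product-type}. Since $Z_u(x)$ has pure dimension $2mr+|u|e$, assertion (3) follows.
\end{proof}

\section{Closed paths and weights}\label{s:weights}

All direct images in this section are derived. We say that an $\ell$-adic complex on a scheme over a finite field has \emph{weights $\leq w$} if all its cohomology sheaves are mixed of pointwise weights $\leq w$. This convention takes no account of cohomological degree, so the condition is stable under shifts and cones.

\begin{fact}[{\cite[3.3.1]{De}}]\label{deligne}
If a sheaf $\cG$ has weights $\leq w$, then $R^jg_!\cG$ has weights $\leq w+j$. In particular, if $g$ has fibres of dimension at most $\nu$, then $g_!\cG$ has weights $\leq w+2\nu$.
\end{fact}

\begin{fact}[{\cite[Theorem 12]{Ka}}; see also \cite{WZ}]\label{katz}
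For a closed subscheme of $\mathbb A^N$ defined by $N'$ equations of degree at most $\delta$, the sum of the compactly supported $\ell$-adic Betti numbers is at most $3(\delta+2)^{N+N'}$.
\end{fact}

\begin{theorem}\label{estimate}
In the situation of \ref{comparison}, there is a constant $B$ such that, for almost all $\eta:D\to\bar k_q$ and every positive multiple $M$ of $2m$ with $\eta(D)\subseteq\F_{q^M}$,
$$
\Bigl|\,\#\Fix_\eta(C)(\F_{q^M})-q^{-eM}\,\#\Fix_\eta(W)(\F_{q^M})\,\Bigr|\leq B^M\,q^{\,rM-\frac{M}{4m}+d}.
$$
\end{theorem}

\begin{proof}
We choose $D$ so that all objects and assertions of \ref{comparison} specialise, together with the almost smoothness of the projections. We drop $\eta$ from the notation and work over $\F=\F_{q^M}$. Thus $X_i=X^{(q^i)}$ and $X_M=X_0$. Fix a prime $\ell\neq p$.

\emph{Step 1: the kernel.} Let $c$ and $w$ be the maps from $C$ and $W$ to $X_0\times X_1$. As $C$ and $W$ are smooth, $\iota^!\Ql(e)[2e]\simeq\Ql$. The counit is then the Gysin map $\iota_!\Ql\to\Ql(e)[2e]$, and we complete its direct image to a distinguished triangle
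\begin{equation}\label{eq:kernel}
\cK_1\longrightarrow c_!\Ql\longrightarrow w_!\Ql(e)[2e]\longrightarrow\cK_1[1].
\end{equation}
The quantity to be estimated is
$$
R=\sum_{x\in X(\F)}\Tr\bigl(\mathrm{Frob}_\F\mid(\cK_1)_{(x,Fx)}\bigr).
$$

Let $\cK_i$ be the conjugate of $\cK_1$ on $X_{i-1}\times X_i$. For complexes $\cE$ on $X_a\times X_b$ and $\cE'$ on $X_b\times X_{b'}$, define the convolution
$$
\cE*\cE'=\mathrm{pr}_{ab'!}(\mathrm{pr}_{ab}^*\cE\otimes\mathrm{pr}_{bb'}^*\cE').
$$
For a word $u$, let $\pi_u$ send a path in $Z_u$ to its pair of endpoints, and put
$$
\cA_u=\pi_{u!}\Ql(|u|e)[2|u|e].
$$
By base change and the projection formula, $\cA_u$ is the convolution of the terms of \eqref{eq:kernel} and its conjugates selected by the letters of $u$. Hence $\cK_1*\cdots*\cK_l$ is an iterated extension of shifts of the $\cA_u$, one for each word of length $l$.

\emph{Step 2: closed paths.} Consider
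$$
P=\prod_{i\in\Z/M}X_i,\qquad \cT=\bigotimes_{i\in\Z/M}\mathrm{pr}_{i-1,i}^*\cK_i.
$$
The map $\Phi:P\to P$ given by $(\Phi x)_{i+1}=F(x_i)$ is the $q$-Frobenius of the Weil restriction of $X$ from $\F$ to $\F_q$. Its fixed points are the tuples $(x,Fx,\ldots,F^{M-1}x)$ with $x\in X(\F)$.

The canonical isomorphisms $(F\times F)^*\cK_{i+1}\simeq\cK_i$ give an isomorphism $\Phi^*\cT\simeq\cT$, whose $M$-th power is the Frobenius correspondence over $\F$. In particular, the cohomology sheaves of $\cT$ descend to $\F_q$. On the stalk at a fixed point, this isomorphism permutes the tensor factors cyclically, with the usual Koszul signs. Its alternating trace is therefore that of the $M$-fold composite on one factor, which is the term of $R$ indexed by $x$. Grothendieck's trace formula gives
\begin{equation}\label{eq:trace}
R=\sum_j(-1)^j\Tr\bigl(\Phi^*\mid H^j_c(P_{\bar\F},\cT)\bigr).
\end{equation}
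If $\Delta\subseteq X_0\times X_M$ is the diagonal, we also have
\begin{equation}\label{eq:diagonal}
R\Gamma_c(P_{\bar\F},\cT)=R\Gamma_c(\Delta_{\bar\F},\cK_1*\cdots*\cK_M).
\end{equation}

\emph{Step 3: Betti numbers.} By Step 1, the total dimension of \eqref{eq:diagonal} is at most the sum of the compactly supported Betti numbers of the $2^M$ schemes $\pi_u^{-1}(\Delta)$. Each is defined in an affine space of dimension $O(M)$ by $O(M)$ equations of degree $O(1)$. The implied constants depend only on the equations over $D$, because conjugation does not change degrees. By \ref{katz},
\begin{equation}\label{eq:betti}
\sum_j\dim H^j_c(P_{\bar\F},\cT)\leq B^M,
\end{equation}
with $B$ independent of $q$, $\eta$ and $M$.

\emph{Step 4: cancellation in one block.} Let $\cE=\cK_1*\cdots*\cK_m$ and $j_0=2(mr-d)$. We claim that
\begin{equation}\label{eq:block}
\cE|_U\ \text{ has weights }\leq j_0-1.
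\end{equation}
Keeping the first factor and expanding the others, we see that $\cE$ is an iterated extension of shifts of the cones of the maps
$$
\gamma_v:\cA_{Cv}\to\cA_{Wv},
$$
where $v$ has length $m-1$. For $u$ of length $m$, the fibres of $\pi_u$ over $U$ have dimension $mr-d+|u|e$. So on $U$ the sheaf $\cH^j(\cA_u)$ vanishes for $j>j_0$, and it has weights $\leq j$ by \ref{deligne}. It therefore suffices to show that $\cH^{j_0}(\gamma_v)$ is an isomorphism on $U$.

We may check this on $U'$, over $\bar\F$. By \ref{comparison}(1) and the trace morphism \cite[XVIII, 2.9]{SGA4}, the source and target are constant there. As $U'$ is irreducible of dimension $2d$, we may test after applying $H_c^{4d}(U',-)$. The result is a map between the top compactly supported cohomology groups of $Z'_{Cv}$ and $Z'_{Wv}$. It is induced by the pullback of the Gysin map of $\iota$ along $Z'_{Wv}\to W$.

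The latter morphism is almost smooth. By base change, the pullback is the Gysin map of $Z'_{Cv}\to Z'_{Wv}$, up to a nonzero scalar on each component. By Poincar\'e duality, our map is then the transpose of the restriction
$$
H^0(Z'_{Wv},\Ql)\to H^0(Z'_{Cv},\Ql),
$$
up to the same scalars. This is bijective by \ref{comparison}(2), which proves \eqref{eq:block}.

\emph{Step 5: concatenation of blocks.} For an integer $\omega$, we define a triangulated category $\cD(\omega)$ of complexes on $X_a\times X_b$. It is generated by the complexes $g_!\cG$, for $g:T\to X_a\times X_b$, such that for some $\nu$ the fibres of $T\to X_a$ have dimension at most $\nu$ and $\cG$ has weights $\leq\omega-2\nu$. The following properties are checked on generators.
\begin{enumerate}
\item[(i)] We have $\cD(\omega)*\cD(\omega')\subseteq\cD(\omega+\omega')$, since both fibre dimensions and weights add.
\item[(ii)] For $\cE_1\in\cD(\omega)$ on $X_0\times X_M$, the complex $R\Gamma_c(\Delta_{\bar\F},\cE_1)$ has weights $\leq\omega+2d$. This follows from \ref{deligne}, as $\dim g^{-1}(\Delta)\leq d+\nu$.
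\end{enumerate}
Both $c_!\Ql$ and $w_!\Ql(e)[2e]$ lie in $\cD(2r)$. Hence $\cE\in\cD(2mr)$.

Let $\cE'=\cK_{m+1}*\cdots*\cK_{2m}$. Let $\cE'_{\rm op}$ and $\cE'_{\rm cl}$ be the extensions by zero of its restrictions to $U^{(q^m)}$ and to the complement. By \eqref{eq:block}, $\cE'_{\rm op}\in\cD(2mr-1)$, so
$$
\cE*\cE'_{\rm op}\in\cD(4mr-1).
$$
The complex $\cE*\cE'_{\rm cl}$ is an iterated extension of shifts of direct images of $\Ql(|u|e)$, taken from the sets of paths in $Z_u$ with $(x_m,x_{2m})\notin U^{(q^m)}$. By \ref{comparison}(3), these sets have fibres of dimension at most $2mr+|u|e-1$ over $X_0$. Thus
$$
\cE*\cE'_{\rm cl}\in\cD(4mr-2).
$$
Consequently $\cK_1*\cdots*\cK_{2m}\in\cD(4mr-1)$, and the same holds for its conjugates.

There are $M/2m$ such factors in \eqref{eq:diagonal}. By (i) and (ii), that complex has weights at most
$$
\omega=2rM-\frac{M}{2m}+2d
$$
relative to $\F$. Since $\Phi^M$ is the Frobenius over $\F$, the eigenvalues of $\Phi^*$ have absolute value at most $q^{\omega/2}$. The theorem now follows from \eqref{eq:trace} and \eqref{eq:betti}.
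\end{proof}

\begin{corollary}\label{fix-components}
Let $(X,C)$ be a mixing correspondence. For every sufficiently large level $G$, after shrinking, the following holds for almost all $\eta$. For each element of $H_G$, the points of $\Fix_\eta(C)$ of that class form an irreducible open and closed subset of dimension $r$.
\end{corollary}

\begin{proof}
Take $q>B^{4m}$, so that the bound in \ref{estimate} is $o(q^{rM})$ as $M\to\infty$. Let $M$ run through multiples of an integer such that all components of $\Fix_\eta(C)$ and $\Fix_\eta(W)$ are defined over $\F_{q^M}$. By (W3) and the Lang--Weil estimate,
$$
\#\Fix_\eta(C)(\F_{q^M})\sim|H_G|\,q^{rM}.
$$
By Lang--Weil again, $\Fix_\eta(C)$ has dimension $r$ and exactly $|H_G|$ components of this dimension. It has no smaller components, because the graph of $F$ is locally defined by $d$ equations. In particular, it is nonempty.

For $s\in S$, the correspondence $(\tX,\tC_s)$ is also mixing, as its path spaces are \'etale over those of $C$. By what we have just shown, $\Fix_\eta(\tC_s)$ is nonempty for almost all $\eta$. So every class occurs in $\Fix_\eta(C)$.

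By (W3), the classes partition $\Fix_\eta(C)$ into $|H_G|$ nonempty open and closed subsets. As there are only $|H_G|$ irreducible components, each of these subsets is irreducible.
\end{proof}

\section{Components of Frobenius reductions}\label{s:components}

\subsection{The component theorem}

Let $V$ be an irreducible difference variety over $K$, with ideal $\p$, function field $L$ and transformal dimension $r$.

\begin{theorem}\label{main}
Suppose that $V$ is transformally regular.
\begin{enumerate}
\item The number $h$ of separable closures of $L$, up to isomorphism, is finite.
\item Every $f_1\notin\p$ has a multiple $f\notin\p$ such that, for almost all $\eta$, the reduction $V^f_\eta$ is a disjoint union of $h$ irreducible varieties of dimension $r$.
\item There are a correspondence $(X,C)$ as in \ref{presentation}, with $V^f_\eta\simeq\Fix_\eta(C)$, and a level $G$, such that taking classes identifies both the closures of $L$ and the components of $V^f_\eta$ with $H_G$.
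\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{presentation}, $V$ is presented by a mixing correspondence. Choose $G$ and shrink as in \ref{fix-components}. The components of $V^f_\eta\simeq\Fix_\eta(C)$ are then indexed by $H_G$.

Let $G'$ be a larger level. The map $H_{G'}\to H_G$ is surjective. On the other hand, \ref{fix-components} shows that for almost all $\eta$ an open subset of $\Fix_\eta(C)$ has $|H_{G'}|$ components. Such $\eta$ exist by \ref{hrushovski}, so $|H_{G'}|\leq|H_G|$. Thus $H_{G'}\to H_G$ is bijective for every larger level $G'$. By \ref{closures}, the closures of $L$ are classified by $H_G$.
\end{proof}

\begin{theorem}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item for some $f\notin\p$, the reduction $V^f_\eta$ is irreducible for almost all $\eta$;
\item $V$ is transformally regular and $L$ has a unique separable closure up to isomorphism.
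\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{main}, we need only show that (1) implies transformal regularity. Suppose that $z=g_1/g_2\in L\setminus K$ is transformally algebraic. For almost all $\eta$, its difference equation specialises to a nonzero ordinary polynomial. Hence $z$ is constant on $V^{fg_2}_\eta$, which is open in the irreducible set $V^f_\eta$.

However, the fraction field of $L\otimes_KL$ is a difference field containing two points of $V^{fg_2}$ at which $z$ takes different values. By \ref{hrushovski}, for every $D$ this configuration specialises to $\bar k_q$ for infinitely many $q$. This is a contradiction.
\end{proof}

\subsection{Finite difference fields}

The coefficients needed to define the classes can be included in $D$, which makes the main term below independent of $\eta$.

\begin{corollary}\label{lang-weil}
In the situation of \ref{main}, there are $D$, $q_0$ and $c$ such that, for every $q\geq q_0$ and every difference homomorphism $\eta:D\to(\F_Q,a\mapsto a^q)$ to a finite field,
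$$
\bigl|\,\#V^f_\eta(\F_Q)-hQ^r\,\bigr|\leq q^cQ^{r-1/2}.
$$
\end{corollary}

\begin{proof}
The $h$ components are the images of the sets $\Fix_\eta(\tC_s)$, so they are defined over $\eta(D)$. The affine scheme $V^f_\eta$ is given by a fixed number of equations, in a fixed number of variables, of degree polynomial in $q$. The estimate follows from the trace formula, \ref{deligne} and \ref{katz}.
\end{proof}

\subsection{A Bertini--Noether theorem}

We now drop the regularity hypothesis. It reappears by itself once the base field is an ultraproduct.

\begin{notation}\label{ultra}
Let $q_i\to\infty$, and let $\Omega_i\supseteq\bar k_{q_i}$ be algebraically closed fields equipped with $a\mapsto a^{q_i}$. Let $\bK\subseteq\bO$ be the ultraproducts of the $\bar k_{q_i}$ and of the $\Omega_i$ along a nonprincipal ultrafilter. By \ref{ritt}, for any finitely $\sigma$-generated $D\subseteq\bK$, representatives of the generators define homomorphisms $\eta_i:D\to\bar k_{q_i}$ for almost all $i$.
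\end{notation}

\begin{remark}\label{ultra-remark}
A nonzero difference polynomial in one variable over $\bK$ specialises to a nonzero ordinary polynomial for almost all $i$. So every element of $\bO$ that is transformally algebraic over $\bK$ lies in $\bK$.

Hence the difference locus $V$ over $\bK$ of any tuple $a=(a_i)$ in $\bO$ is transformally regular, and \ref{main} applies to it. By \L o\'s's theorem, for almost all $i$ the point $a_i$ lies on $V^f_{\eta_i}$, in the component given by the separable closure of $\bK\langle a\rangle$ inside $\bO$.
\end{remark}

\begin{theorem}\label{uniform}
Let $\Sigma(x,y)$ be a finite system of difference polynomials over $\Z$. For a parameter $y$ in $\bar k_q$, let $V_{q,y}$ be its set of solutions $x$ in $\bar k_q$. Formulas below are in the language of difference rings.
\begin{enumerate}
\item There are finitely many formulas $\theta_j(x,z)$ such that, for all large $q$ and all $y$, every irreducible component of $V_{q,y}$ has a dense open subset defined by some $\theta_j(x,z)$, with $z$ in $\bar k_q$.
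\item For each $N$ there is a formula $\rho_N(y)$ which, for all large $q$, holds in $\bar k_q$ if and only if $V_{q,y}$ has exactly $N$ irreducible components of maximal dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
By a \emph{family of cells} of dimension $r$ we mean a pair of formulas $\delta(z)$, $\theta(x,z)$ with the following properties for all large $q$.
\begin{itemize}
\item Whenever $\delta(z)$ holds in $\bar k_q$, the set defined by $\theta(x,z)$ is an irreducible locally closed variety of dimension $r$. We call it a cell.
\item The formula $\theta$ describes this cell as a finite-to-one projection of the solution set of a fixed system of difference equations.
\end{itemize}
Each class in \ref{main} gives such a family. Here $z$ stands for generators of $D$, the formula $\delta$ lists their relations using \ref{ritt}, and $\theta$ says that $x\in V^f$ has a lift $\tilde x$ with $(\tilde x,\sigma\tilde x)\in\tC_s$.

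(1) We show that finitely many families of cells suffice. If not, enumerate all families. Choose $q_i\geq i$ beyond the thresholds of the first $i$ families, together with a parameter $y_i$ and a component $Y_i$ of $V_{q_i,y_i}$ in which no cell from these families is dense. Let $a_i\in\Omega_i$ be a generic point of $Y_i$.

Apply \ref{ultra-remark} to $a=(a_i)$, including $\Sigma(x,(y_i))$ among the equations of its locus. For almost all $i$, the point $a_i$ lies on a cell of one fixed family, and this cell is contained in $V_{q_i,y_i}$. As the cell is irreducible and $Y_i$ is a component, the cell is dense and open in $Y_i$. This is a contradiction.

(2) By (1), we have $\dim V_{q,y}\geq r$ if and only if $V_{q,y}$ contains a cell of dimension at least $r$ from our finitely many families. So dimension is uniformly definable, for every system. In particular, the dimension of the intersection of two cells is uniformly definable.

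Two cells of dimension $r$ have the same closure if and only if their intersection has dimension $r$. We can therefore express by a formula that the cells of maximal dimension contained in $V_{q,y}$ have exactly $N$ distinct closures.
\end{proof}

\begin{corollary}\label{frobenian}
Let $P\in\Z\{x\}$ be a nonzero difference polynomial in several variables, and let $N\geq1$. There is a finite Galois extension $E/\Q$ such that, for all large primes $p$, whether $P(x,x^p,x^{p^2},\ldots)$ has exactly $N$ distinct irreducible factors over $\bar\F_p$ depends only on the Frobenius class of $p$ in $\Gal(E/\Q)$.
\end{corollary}

\begin{proof}
By \ref{uniform}(2), the condition is a sentence evaluated in $\bar k_p$. The theory of an existentially closed difference field of characteristic zero is determined by the conjugacy class of $\sigma$ on $\bar\Q$ \cite[\S1]{CH}. By compactness, the truth of our sentence in such a field depends only on the class of $\sigma$ on some finite Galois extension $E$. We conclude by \ref{hrushovski}.
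\end{proof}

\subsection{Galois groups of reductions}

Let $t$ be an $r$-tuple of indeterminates. In \ref{ultra}, take $\Omega_i$ to be the algebraic closure of $\bar k_{q_i}(t)$.

\begin{theorem}\label{galois}
For finite tuples $a=(a_i)$ and $a'=(a_i')$ in $\bO$ that are transformally algebraic over $\bK\langle t\rangle$, the following are equivalent:
\begin{enumerate}
\item $a_i$ and $a_i'$ are Galois conjugate over $\bar k_{q_i}(t)$ for almost all $i$;
\item there is an isomorphism of difference fields $\bK\langle t,a\rangle^{\alg}\to\bK\langle t,a'\rangle^{\alg}$ over $\bK\langle t\rangle$ sending $a$ to $a'$, the algebraic closures being taken in $\bO$.
\end{enumerate}
\end{theorem}

\begin{proof}
Field automorphisms commute with Frobenius, so (1) implies (2). Assume (2). The tuples $(t,a)$ and $(t,a')$ have the same locus $V$, of transformal dimension $r$, and they determine isomorphic closures of its function field. By \ref{ultra-remark}, for almost all $i$ the points $(t,a_i)$ and $(t,a_i')$ lie on the same $r$-dimensional component of $V^f_{\eta_i}$. Both have transcendence degree $r$ over $\bar k_{q_i}$, so both are generic points of it. This gives (1).
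\end{proof}

Lang torsors were used by Nori \cite{No} to realise finite groups of Lie type as Galois groups. For large $q$, we obtain a general criterion for such a torsor to have large monodromy.

\begin{corollary}\label{lang-torsor}
Let $\bG$ be a connected linear algebraic group over the prime field of $K$. Let $T$ be a smooth affine $K$-variety and $A:T\to\bG_K$ a morphism. Suppose that, for some $n$, the map
$$
T\times T^\sigma\times\cdots\times T^{\sigma^{n-1}}\to\bG_K,\qquad (t_i)\mapsto A^{\sigma^{n-1}}(t_{n-1})\cdots A^\sigma(t_1)A(t_0)
$$
is dominant. Then, for almost all $\eta$, the geometric monodromy group of the cover $F(y)=A^\eta(t)y$ of $T^\eta$ has index in $\bG(\F_q)$ bounded independently of $\eta$ and $q$.
\end{corollary}

\begin{proof}
Take $X=T\times\bG$ and $C=\{(t,y,t',A(t)y)\}$. This correspondence is mixing, with paths of length $n+1$. The cover in question is $\Fix_\eta(C)$, and the index is its number of components. By \ref{fix-components}, there is an open $C^\circ\subseteq C$ such that $\Fix_\eta(C^\circ)$ has a fixed number $h\geq1$ of components.

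Choose $(t,y)\in\Fix_\eta(C^\circ)$. The elements $g\in\bG$ with $(t,yg,Ft,A^\eta(t)yg)\notin C^\circ$ form a proper closed subset of bounded degree. For large $q$, it contains at most half of $\bG(\F_q)$. The points $(t,yg)$ with $g\in\bG(\F_q)$ are equally distributed among the components of the cover. So at least half of the components meet $\Fix_\eta(C^\circ)$, and the index is at most $2h$.
\end{proof}

\appendix

\section{Proofs for Section \ref{s:prelim}}\label{appendix}

The arguments here are adaptations of standard ones on difference kernels and independence, as in \cite{Co} and \cite{CH}.

\begin{proof}[Proof of \ref{presentation}]
Let $a$ be the generic point of $V$, let $L^*$ be the inversive closure of $L$, and put $a_i=\sigma^ia$ for $i\in\Z$. The ordinary ideal of $a_0$ over $K(a_i:i<0)$ is finitely generated. So for large $j$ it is generated by polynomials over $K(a_{-j},\ldots,a_{-1})$. Take such a $j$ exceeding the orders of $f_1$ and of the equations of $V$, and set
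$$
b=(a_0,\ldots,a_{j-1}),\qquad b_i=\sigma^ib.
$$
For every $i$, it follows that
\begin{equation}\label{eq:markov}
K(b_i,b_{i+1})\text{ and }K(b_l:l\leq i)\text{ are linearly disjoint over }K(b_i).
\end{equation}
Let $X$ and $C$ be principal open subsets of the loci of $b_0$ and $(b_0,b_1)$, chosen using \ref{almost-smooth} so that they form a correspondence and $f_1$ is invertible.

(1) Suppose that $C_{[n-1]}$ is irreducible with generic point $(b_0,\ldots,b_{n-1})$. Every component of $C_{[n]}$ dominates both $C_{[n-1]}$ and $C_n$. By \eqref{eq:markov} there is only one such component, and its generic point is $(b_0,\ldots,b_n)$. The dimension grows by $\dim C-\dim X$ at each step, and this growth rate is the transformal dimension of $V$.

(2) The equations of the locus of $(b_0,b_1)$ include the shift relations and the equations of $V$. Conversely, once written in terms of $a$, they all lie in $\p$. So for almost all $\eta$, the map $x\mapsto(x,\ldots,\sigma^{j-1}x)$ identifies $V_\eta$ with the reduction of this locus. The open conditions defining $X$ and $C$ amount to a single condition $f\neq0$.

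(3) We work in an algebraic closure of $L^*$. Let $T_n$ be the locus of $b_0$ over $K(b_l:l\geq n)^{\alg}$. By \eqref{eq:markov}, $b_0$ and $(b_l)_{l\geq n}$ are algebraically independent over $K(b_n)$. Hence $T_n$ is also the locus of $b_0$ over $K(b_n)^{\alg}$.

The varieties $T_n$ are absolutely irreducible and increase with $n$, so they are equal to a fixed $T$ for $n\geq n_0$. The field of definition of $T$ is contained in
$$
E=\bigcap_{n\geq n_0}K(b_n)^{\alg}.
$$
We claim that $E=K$. If $z\in E\cap L^*$, then all $\sigma^{-i}z$ with $i\geq0$ are algebraic over $K(b_{n_0})$. So $z$ is transformally algebraic over $K$. Some $\sigma^iz$ lies in $L$, and transformal regularity gives $z\in K$.

The field $E$ is stable under automorphisms over $L^*$. So for any $z\in E$, the coefficients of its minimal polynomial over $L^*$ lie in $E\cap L^*=K$. As $K$ is algebraically closed, the claim follows.

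Thus $T$ is defined over $K$. This means that $b_0$ and $b_{n_0}$ are algebraically independent over $K$, i.e., that $C_{[n_0]}$ dominates $X_0\times X_{n_0}$.
\end{proof}

\begin{proof}[Proof of \ref{closures}]
Difference operators extend uniquely to purely inseparable extensions, so we may work with algebraic closures. Write $b_i=\sigma^ib$.

\emph{Every class occurs.} Let $B_0\subseteq B_1$ be algebraic closures of $K(b_0)\subseteq K(b_0,b_1)$. Given $s\in S$, choose a generic point $(\tilde b_0,\tilde b_1)$ of $\tC_s$ above $(b_0,b_1)$, with coordinates in $B_1$. There is an embedding $\tau:B_0\to B_1$ that extends $\sigma|_K$ and sends $\tilde b_0$ to $\tilde b_1$.

Given $\tau:B_{i-1}\to B_i$, extend it to $B_i$ so that $\tau B_i$ is algebraically independent from $B_i$ over $\tau B_{i-1}$. Let $B_{i+1}$ be an algebraic closure of $B_i\cdot\tau B_i$. In the union of the $B_i$, the tuple $(b_0,\tau b_0,\ldots,\tau^nb_0)$ is a point of $C_{[n]}$ of transcendence degree $d+nr$. By \ref{presentation}(1), it is the generic point. So the union is an algebraic closure of the difference field $L$, and its class is that of $s$.

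\emph{Classes determine closures.} Let $(\bar L,\tau)$ and $(\bar L',\tau')$ have the same class at every level. Let $B_i$ and $B_i'$ be the algebraic closures of $K(b_0,\ldots,b_i)$ in them.

At a given level, there are lifts $\tilde b$ and $\tilde b'$ of $b$ such that $(\tilde b,\tau\tilde b)$ and $(\tilde b',\tau'\tilde b')$ are generic points of the same $\tC_s$. So some isomorphism $\phi_1:B_1\to B_1'$ over $K(b_0,b_1)$ satisfies $\phi_1\tau=\tau'\phi_1$ on $K(\tilde b)$. These isomorphisms form a nonempty closed subset of a profinite space, and the subsets decrease as the level grows. By compactness, we can choose $\phi_1$ so that the identity holds on all of $B_0$.

Suppose that $\phi_i:B_i\to B_i'$ fixes $K(b_0,\ldots,b_i)$ and satisfies $\phi_i\tau=\tau'\phi_i$ on $B_{i-1}$. Then $\phi_i$ and
$$
\tau'\phi_i\tau^{-1}:\tau B_i\to\tau'B_i'
$$
agree on $\tau B_{i-1}$. By \ref{presentation}(1), the fields $B_i$ and $\tau B_i$ are algebraically independent over the algebraically closed field $\tau B_{i-1}$, hence linearly disjoint over it. The same holds in $\bar L'$. The two maps therefore combine to an isomorphism of the composita, which extends to $\phi_{i+1}:B_{i+1}\to B'_{i+1}$. The union of the $\phi_i$ is the required isomorphism of closures.
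\end{proof}

\end{document}
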